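\documentclass{amsart}

\usepackage[a4paper, margin=60pt]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\res{\operatorname{res}}
\newcommand\disc{\operatorname{disc}}
\newcommand\ord{\operatorname{ord}}
\newcommand\LL{\mathcal{L}}
\newcommand\BB{\mathcal{B}}
\newcommand\ff[2]{{#1}^{\underline{#2}}}

\title{Linked pairs and block designs with few intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A nontrivial $t$-design with $s$ block intersection numbers satisfies $t\le 2s$. The designs with $t=2s\ge4$ have been classified, and the next case $t=2s-1$ is a problem of Ionin and Shrikhande. It is shown that $s$ is absolutely bounded in this case: already $t\ge 2s-2$ implies $s<1000$. Moreover, only finitely many nontrivial designs have $t\ge 2s-1$ and $s\ge18$, and the inequality $t\le 2s$ is improved to $t<53s/27$ for all large $s$. The proofs attach to a design a linked pair of Jacobi polynomials whose resultant has a small denominator. The factorization of this resultant shows that it is too close to zero.
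\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

In the 1970s Delsarte \cite{Delsarte} and Ray-Chaudhuri and Wilson \cite{RW} found that a block design of high strength must have many intersection numbers. If the intersections of distinct blocks of a nontrivial $t$-design take $s$ different sizes, then
\begin{equation}\label{eq:RW}
  t\le 2s.
\end{equation}
The designs attaining equality are called \emph{tight}. Their classification for $s\ge2$ took about fifty years; see \cite{ENI,Bremner,Peterson,DSG,Xiang8}. Bannai \cite{Bannai} proved that there are finitely many for each $s\ge5$. Xiang \cite{Xiang} finished the problem by showing that the Witt $4$-$(23,7,1)$ design and its complement are the only ones.

Much less is known just below equality. Cameron \cite{Cameron} and Delsarte \cite{Delsarte} showed that the blocks form an association scheme as soon as $t\ge 2s-2$. Ionin and Shrikhande \cite{IS93,IS95} took up the classification of the designs with $t=2s-1$; see \cite{GS} for recent work on the analogous orthogonal arrays. For $s\ge3$ the only known examples are the Witt $5$-$(24,8,1)$ design and its complement, and no others are expected. To our knowledge it has been open whether $s$ is bounded for these designs, and finiteness was not known for any $s\ge3$. The difficulty is that the intersection numbers of a tight design are the zeros of one explicit polynomial, whereas each step down from $t=2s$ adds an unknown parameter to this polynomial.

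We settle the boundedness problem, in a wider range. The following statements hold for nontrivial designs, with no restriction on the number of points or the block size.
\begin{enumerate}
\item If $t\ge 2s-2$, then $s<1000$ (Theorem~\ref{thm:bounded}).
\item Only finitely many designs have $t\ge 2s-1$ and $s\ge18$. The same is true for $t\ge 2s-2$ and $s\ge31$ (Corollary~\ref{cor:finite}).
\item If $s$ is sufficiently large, then $t<\frac{53}{27}s$ (Theorem~\ref{thm:linear}).
\end{enumerate}
Thus the constant $2$ in \eqref{eq:RW} is not asymptotically sharp. We do not obtain the full classification for $t=2s-1$. In particular, finiteness remains open for $3\le s\le17$.

Our tool is the notion of a \emph{linked pair}, due to Ismail, Jang, Kim, and Stanton \cite{IJKS}. They observed that if a polynomial is tied to an orthogonal sequence by a mixed three-term relation, then the resultant is a product of recurrence coefficients. We show that a design with $t\ge2s-2$ gives rise to such a relation with Jacobi polynomials of negative integer parameters. For general $t$, the unknown parameters can be collected in one polynomial factor of degree at most $2s-t$. After removing this factor we are left with a Jacobi polynomial of degree $t-s$, and the design forces its coefficients to have a small common denominator. This polynomial is linked to its derivative. Every recurrence coefficient in the resulting product is nonzero and is $O(s/v)$, where $v$ is the number of points. Hence $v$ cannot be large.

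Several ingredients come from earlier work. The instance of the linked pair formula that we need is equivalent to the discriminant formula of Hilbert and Stieltjes \cite[Theorem~6.71]{Szego}. Playing an integral discriminant against its size is an old device of Schur and Fekete. Integrality of the annihilator polynomial is the basis of the work on tight designs cited above. From Xiang \cite{Xiang} we take the plan of bounding $v$ from above by a small auxiliary integer and from below by prime gaps. What is new is the control of the unknown parameters (Proposition~\ref{prop:blocks} and Lemma~\ref{lem:half}) and the use of a resultant as the auxiliary integer.

Section~\ref{sec:prelim} collects what we need about designs, linked pairs, and primes. In Section~\ref{sec:annihilator} we determine the shape of the annihilator polynomial and a divisibility condition on the number of blocks. Section~\ref{sec:jacobi} constructs the auxiliary Jacobi polynomial and proves the main inequality, Theorem~\ref{thm:main}. The three statements above are deduced in Section~\ref{sec:applications}.

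\subsection*{Declaration on Generative AI}
This paper was written by an AI model. The proofs use no computer calculation beyond the published results quoted in Theorem~\ref{thm:primes}.

\section{Preliminaries}
\label{sec:prelim}

Here we fix notation and state the results that will be quoted later.

\subsection{Basic definitions}

The rising and falling factorials are
\[
  (x)_j=x(x+1)\cdots(x+j-1),\qquad \ff{x}{j}=x(x-1)\cdots(x-j+1).
\]
The exponent of a prime $p$ in a rational number $x$ is $\ord_p x$, and $\pi(x)$ is the number of primes up to $x$. Logarithms are natural.

\begin{defn}
  Let $1\le t\le k\le v$. A \emph{$t$-design} is a nonempty set $\BB$ of $k$-subsets of a $v$-set, called \emph{blocks}, such that all $t$-subsets lie in the same number of blocks. It is \emph{nontrivial} if some $k$-subset is not a block. Its \emph{intersection numbers} are the distinct values of $|B\cap B'|$ for blocks $B\ne B'$.
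\end{defn}

We write $b=|\BB|$ and $\ell=v-k$, and $s$ always denotes the number of intersection numbers. The following facts are standard \cite{RW}. If $i+j\le t$, then the number of blocks that contain $i$ given points and avoid $j$ other given points is
\begin{equation}\label{eq:lambda}
  \lambda_{i,j}=b\,\frac{\ff{k}{i}\,\ff{\ell}{j}}{\ff{v}{i+j}}.
\end{equation}
Hence a $t$-design is a $t'$-design for $1\le t'\le t$, and a nontrivial $t$-design has $t<\min\{k,\ell\}$. Complementing the blocks of a nontrivial design preserves $v$, $t$, and $s$.

\subsection{Linked pairs and discriminants}

For a monic polynomial $g$ of degree $n$ we have $\disc(g)=(-1)^{\binom n2}\res(g,g')$. If $Dg$ has integer coefficients, then $D^{2n-2}\disc(g)=\disc(Dg)$ is an integer.

\begin{defn}[\cite{IJKS}]
  Let $p_{-1}=0$, $p_0=1$, and $p_{m+1}=(z-c_m)p_m-\Lambda_mp_{m-1}$ with $\Lambda_m\ne0$. A monic polynomial $g$ of degree $n\ge2$ is \emph{linked} to $\{p_m\}$ if, for some constants $\gamma$ and $B$,
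  \begin{equation}\label{eq:linked}
    g=(z-\gamma)p_{n-1}-Bp_{n-2}.
  \end{equation}
\end{defn}

\begin{lem}[{\cite[Lemma~4.1]{IJKS}}]\label{lem:linked}
  If \eqref{eq:linked} holds, then
  \[
    \res(g,p_{n-1})=(-1)^{\binom n2}B^{n-1}\prod_{m=1}^{n-2}\Lambda_m^m .
  \]
\end{lem}

For $\alpha,\beta>-1$, the monic Jacobi polynomials for the weight $z^\alpha(1-z)^\beta$ on $[0,1]$ are
\[
  J_n^{(\alpha,\beta)}(z)=\sum_{j=0}^n(-1)^j\binom nj\frac{(-n-\alpha)_j}{(-2n-\alpha-\beta)_j}\,z^{n-j}.
\]
The derivative of $J_n^{(\alpha,\beta)}$ is $np_{n-1}$, where $p_m=J_m^{(\alpha+1,\beta+1)}$. By \cite[Theorem~4.5 and Appendix~A]{IJKS}, rescaled to $[0,1]$, the polynomial $J_n^{(\alpha,\beta)}$ is linked to $\{p_m\}$ with
\[
  B=\frac{(n-1)(n+\alpha)(n+\beta)}{(2n+\alpha+\beta-1)(2n+\alpha+\beta)^2},\qquad
  \Lambda_m=\frac{m(m+\alpha+1)(m+\beta+1)(m+\alpha+\beta+2)}{(2m+\alpha+\beta+1)(2m+\alpha+\beta+2)^2(2m+\alpha+\beta+3)}.
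\]
Lemma~\ref{lem:linked} therefore gives
\begin{equation}\label{eq:disc}
  \disc\bigl(J_n^{(\alpha,\beta)}\bigr)=n^nB^{n-1}\prod_{m=1}^{n-2}\Lambda_m^m.
\end{equation}
This is an identity of rational functions in $\alpha$ and $\beta$. We apply it with both parameters negative.

\begin{prop}\label{prop:small}
  Let $n\ge2$ and $0<a<c$, and put
  \[
    P(z)=\sum_{j=0}^n(-1)^j\binom nj\frac{(a)_j}{(c)_j}\,z^{n-j}.
  \]
  Then
  \[
    0<|\disc(P)|\le\left(n^{1+2/(n-1)}\,\frac{c+2n}{4c^2}\right)^{\binom n2}.
  \]
\end{prop}

\begin{proof}
  Let $a'=c-a$. Then $P=J_n^{(\alpha,\beta)}$ with $\alpha=-n-a$ and $\beta=-n-a'$. For $1\le m\le n-2$ write $i=n-1-m\ge1$. The factors in \eqref{eq:disc} become
  \[
    B=-\frac{(n-1)aa'}{c^2(c+1)},\qquad
    \Lambda_m=-\frac{m(a+i)(a'+i)(c+n+i-1)}{(c+2i)^2\bigl((c+2i)^2-1\bigr)}.
  \]
  They are finite and nonzero. Put $\kappa=(c+2n)/(4c^2)$. Since $4aa'\le c^2$ and $4(a+i)(a'+i)\le(c+2i)^2$, we have $|B|\le(n-1)\kappa$ and $|\Lambda_m|\le m\kappa$. Thus $|\disc(P)|\le n^n(n\kappa)^{\binom n2}$, which is the stated bound.
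\end{proof}

\subsection{Primes}

The next observation is familiar from the work of Erd\H{o}s on products of consecutive integers.

\begin{lem}\label{lem:consecutive}
  Among at most $s+1$ consecutive positive integers, let $x_0$ be one for which $\ord_p$ is largest. Then the product of the others has order at most $\ord_p(s!)$.
\end{lem}

\begin{proof}
  Each other member $x$ satisfies $\ord_px\le\ord_p(x-x_0)$. The product of the numbers $|x-x_0|$ is $u!\,w!$ with $u+w\le s$, and this divides $s!$.
\end{proof}

We also use four published results on the distribution of primes.

\begin{thm}\label{thm:primes}
  The following hold.
  \begin{enumerate}
  \item For $x>1$ we have $\pi(x)<\frac{x}{\log x}\bigl(1+\frac{3}{2\log x}\bigr)$ \cite[Theorem~1]{RS}.
  \item Consecutive primes below $10^{11}$ differ by less than $500$ \cite{Brent}.
  \item For $x\ge 10\,726\,905\,041$, there is a prime in $(x-x/28\,314\,000,\,x]$ \cite{RamareSaouter}.
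  \item For all sufficiently large $x$, there is a prime in $[x-x^{0.525},x]$ \cite{BHP}.
  \end{enumerate}
\end{thm}

\section{The annihilator of a design}
\label{sec:annihilator}

This section translates the design conditions into orthogonality relations of Jacobi type and then solves them. The outcome is a formula for the annihilator polynomial and a divisibility condition on $b$.

Throughout Sections~\ref{sec:annihilator} and~\ref{sec:jacobi}, $\BB$ is a nontrivial $t$-design with $k\le\ell$ and $s<t\le2s$. We put
\[
  n=t-s,\qquad r=2s-t,\qquad A=k-s,\qquad C=v-t+1,\qquad S=\sum_{u=0}^r\binom su.
\]
Note that $n+r=s$ and $s<t<k\le\ell$.

\subsection{Orthogonality relations}

\begin{defn}
  Let $y_1,\dots,y_s$ be the intersection numbers of $\BB$. The \emph{annihilator} of $\BB$ is
  \[
    f(y)=\prod_{i=1}^s(y-y_i)=\sum_{m=0}^sf_m\,\ff{y}{m}.
  \]
  We associate with it the polynomial $F(z)=\sum_{m=0}^sf_m\,\ff{k}{m}z^m$. The linear functional $\LL$ is defined on polynomials of degree at most $v$ by $\LL(z^m)=\ff{k}{m}/\ff{v}{m}$.
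\end{defn}

The coefficients $f_m$ are integers, and $f_s=1$. By the mean value theorem for finite differences, $f_m=f^{(m)}(\xi)/m!$ for some $\xi\in[0,m]$. Since $|\xi-y_i|\le k$, this gives
\begin{equation}\label{eq:size}
  |f_{s-j}|\le\binom sjk^j.
\end{equation}

\begin{lem}\label{lem:orth}
  We have $\LL(z^dF)=0$ for $1\le d\le n$, and $b\,\LL(F)=F(1)\ne0$.
\end{lem}

\begin{proof}
  Fix a block $B_0$ and write $y_B=|B\cap B_0|$. Count the blocks $B$ together with an ordered choice of $m$ points of $B_0\cap B$ and $d$ points of $B_0\setminus B$. For $m+d\le t$ we obtain from \eqref{eq:lambda} that
  \[
    \sum_{B\in\BB}\ff{y_B}{m}\,\ff{(k-y_B)}{d}=\ff{k}{m+d}\lambda_{m,d}=b\,\ff{\ell}{d}\,\ff{k}{m}\,\LL(z^{m+d}).
  \]
  Hence, for $0\le d\le n$,
  \[
    \sum_{B\in\BB}f(y_B)\,\ff{(k-y_B)}{d}=b\,\ff{\ell}{d}\,\LL(z^dF).
  \]
  Only $B=B_0$ can contribute to the left-hand side. Its contribution is $0$ for $d\ge1$, and is $f(k)=F(1)$ for $d=0$. Finally, $\ff{\ell}{d}\ne0$, and $f(k)\ne0$ because every $y_i$ is less than $k$.
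\end{proof}

\begin{remark}\label{rem:linked}
  Up to a constant, $\LL(z^{m+1})=\frac kv\,(1-k)_m/(1-v)_m$ is the $m$th moment of the Jacobi weight, continued to $(\alpha,\beta)=(-k,-\ell-1)$. So Lemma~\ref{lem:orth} expresses $F$ as a combination of the $r+1$ Jacobi polynomials of degrees $n,\dots,s$ with these parameters. When $t\ge2s-2$, this says that $F/\ff{k}{s}$ is linked to them. The constants in the mixed relation are not determined by $v$, $k$, and $s$. They are the unknown parameters mentioned in the introduction.
\end{remark}

The following proposition isolates the unknown parameters in one factor.

\begin{prop}\label{prop:coeff}
  There is a polynomial $\phi$ with rational coefficients, $\deg\phi\le r$, and $\phi(0)=1$ such that
  \begin{equation}\label{eq:coeff}
    f_{s-j}=(-1)^j\binom sj\frac{(A)_j(A+1)_j}{(C)_j}\,\phi(j)\qquad(0\le j\le s).
  \end{equation}
\end{prop}

\begin{proof}
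  Let $\psi_m=f_m\,\ff{k}{m}\,\ff{k}{m+1}/\ff{v}{m+n}$ for $0\le m\le s$. For $1\le d\le n$,
  \[
    0=\LL(z^dF)=\sum_{m=0}^s\psi_m\,g_d(m),\qquad
    g_d(x)=\ff{(k-x-1)}{d-1}\,\ff{(v-x-d)}{n-d}.
  \]
  The polynomials $g_1,\dots,g_n$ have degree $n-1$. For $1\le d'\le n$, the value $g_d(k-d')$ is zero if $d>d'$, and it is $(d-1)!\,\ff{\ell}{n-d}\ne0$ if $d=d'$. So they are linearly independent, and $\sum_m\psi_m\,g(m)=0$ for every polynomial $g$ of degree less than $n$.

  The vectors with this property form a space of dimension $s+1-n=r+1$. An $s$th difference kills polynomials of degree less than $s$, so this space consists of the vectors $(-1)^{s-m}\binom sm\phi(s-m)$ with $\deg\phi\le r$. Since $\psi_s\ne0$, we may write
  \begin{equation}\label{eq:psi}
    \psi_{s-j}=(-1)^j\binom sj\phi(j)\,\psi_s,\qquad
    \psi_s=\frac{\ff{k}{s}\,\ff{k}{s+1}}{\ff{v}{t}},
  \end{equation}
  with $\phi(0)=1$. This is \eqref{eq:coeff}, because $\ff{k}{s}=\ff{k}{s-j}(A+1)_j$, $\ff{k}{s+1}=\ff{k}{s+1-j}(A)_j$, and $\ff{v}{t}=\ff{v}{t-j}(C)_j$.
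\end{proof}

\subsection{The number of blocks}

A tight design has exactly $\binom vs$ blocks. In general, $b$ still divides a small multiple of a binomial coefficient.

\begin{prop}\label{prop:blocks}
  There are integers $X$ and $Y$ such that
  \[
    bX=\binom vnY,\qquad 0<|Y|\le v^{2r}S.
  \]
\end{prop}

\begin{proof}
  Write $\phi(x)=\sum_{u=0}^r\phi_u\binom xu$ and put $\tau_u=(-1)^u\binom su(A)_u\,\phi_u$. We evaluate both sides of $b\,\LL(F)=F(1)$ in terms of the $\tau_u$.

  The polynomial $Q(x)=\phi(s-x)\,\ff{(v-x)}{n}$ has degree at most $s$. By \eqref{eq:psi} and the partial fraction expansion of $Q(x)/\ff{x}{s+1}$,
  \[
    \LL(F)=\sum_{m=0}^s\psi_m\frac{\ff{(v-m)}{n}}{k-m}
    =\psi_s\sum_{m=0}^s(-1)^{s-m}\binom sm\frac{Q(m)}{k-m}
    =\psi_s\frac{s!\,Q(k)}{\ff{k}{s+1}}.
  \]
  Here $Q(k)=\ff{\ell}{n}\phi(-A)$, and $\binom{-A}{u}=(-1)^u(A)_u/u!$. Hence
  \begin{equation}\label{eq:LF}
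    \LL(F)=\frac{\ff{k}{s}\,\ff{\ell}{n}}{\ff{v}{t}}\sum_{u=0}^r(s-u)!\,\tau_u.
  \end{equation}

  Next, \eqref{eq:coeff} gives $F(1)=\ff{k}{s}\sum_j(-1)^j\binom sj\phi(j)\,(A)_j/(C)_j$. The Chu--Vandermonde sum yields
  \[
    \sum_{j=0}^s(-1)^j\binom sj\binom ju\frac{(A)_j}{(C)_j}=(-1)^u\binom su\frac{(A)_u\,(C-A)_{s-u}}{(C)_s}.
  \]
  Since $C-A=\ell-n+1$, we have $(C-A)_{s-u}=\ff{\ell}{n}(\ell+1)_{r-u}$. Therefore
  \begin{equation}\label{eq:F1}
    F(1)=\frac{\ff{k}{s}\,\ff{\ell}{n}}{(C)_s}\sum_{u=0}^r(\ell+1)_{r-u}\,\tau_u.
  \end{equation}
  Define
  \[
    X=(A+1)_r\sum_{u=0}^r\frac{(s-u)!}{n!}\,\tau_u,\qquad
    Y=(A+1)_r\sum_{u=0}^r(\ell+1)_{r-u}\,\tau_u.
  \]
  As $\ff{v}{t}=n!\binom vn(C)_s$, Lemma~\ref{lem:orth} together with \eqref{eq:LF} and \eqref{eq:F1} shows that $bX=\binom vnY\ne0$.

  It remains to prove integrality and the bound. Substitute \eqref{eq:coeff} into $\phi_u=\sum_j(-1)^{u-j}\binom uj\phi(j)$ and use $\binom su\binom uj=\binom sj\binom{s-j}{u-j}$. The result is
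  \[
    (A+1)_r\,\tau_u=\sum_{j=0}^u\binom{s-j}{u-j}f_{s-j}\,(C)_j\,(A+j)_{u-j}\,(A+1+j)_{r-j}.
  \]
  This is an integer, and $s-u\ge n$, so $X$ and $Y$ are integers. Each factor of $(C)_j$ is at most $v$, and $A+r\le k$. With \eqref{eq:size} we get
  \[
    |(A+1)_r\,\tau_u|\le\binom su\sum_{j=0}^u\binom ujv^jk^{r+u-j}=\binom suk^r(v+k)^u.
  \]
  Finally $\ell+r\le v$ and $k(v+k)\le v^2$, so $|Y|\le k^r(v+k)^rS\le v^{2r}S$.
\end{proof}

\begin{exam}[Witt design]\label{ex:witt}
  The $5$-$(24,8,1)$ design has $b=759$ and intersection numbers $0,2,4$. Thus $n=2$, $r=1$, $A=5$, and $C=20$. Its annihilator is $\ff{y}{3}-3\ff{y}{2}+3y$, and $\phi(j)=1-j/3$. We find $\tau_0=1$, $\tau_1=5$, $X=48$, and $Y=132$. Indeed $759\cdot48=\binom{24}{2}\cdot132$.
\end{exam}

\section{A Jacobi polynomial with small denominator}
\label{sec:jacobi}

We now remove the factor $\phi$ from \eqref{eq:coeff}, and also one of the two rising factorials in the numerator. The remaining ratio is nearly integral, so Proposition~\ref{prop:small} can be used against it. The integer $Y$ is the one from Proposition~\ref{prop:blocks}.

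\subsection{Denominators}

The first lemma removes $\phi$. Its point is that a polynomial of degree at most $r$ with $\phi(0)=1$ cannot be divisible by $p$ at $r+1$ consecutive integers.

\begin{lem}\label{lem:half}
  Let $p$ be a prime, let $\sigma=\ord_p(s!)$, and let $0\le h<n$. There is an integer $i$ with $0\le i\le h+r+1$ such that
  \[
    \ord_p(C+h)\le2\ord_p(A+i)+3\sigma.
  \]
\end{lem}

\begin{proof}
  The $(r+1)$st difference of $\phi$ vanishes. Hence $1=\phi(0)$ is an integer combination of $\phi(h+1),\dots,\phi(h+r+1)$. So $\ord_p\phi(j)\le0$ for some $j$ with $h+1\le j\le h+r+1\le s$. For this $j$, the integrality of $f_{s-j}$ in \eqref{eq:coeff} gives
  \[
    \ord_p(C+h)\le\ord_p(C)_j\le\ord_p\binom sj+\ord_p(A)_j+\ord_p(A+1)_j.
  \]
  Choose $i\in\{0,\dots,j\}$ with $\ord_p(A+i)$ largest. The first term on the right is at most $\sigma$. By Lemma~\ref{lem:consecutive}, each of the other two is at most $\ord_p(A+i)+\sigma$.
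\end{proof}

\begin{cor}\label{cor:gap}
  None of the $n$ consecutive integers $v-t+1,\dots,v-s$ is prime.
\end{cor}

\begin{proof}
  Suppose that $p=C+h$ is prime with $0\le h<n$. Then $p>\ell\ge k>s$, so $\sigma=0$. By Lemma~\ref{lem:half}, $p$ divides some $A+i$ with $0\le i\le s$. This is impossible, since $1\le A+i\le k$.
\end{proof}

The factor $2$ in Lemma~\ref{lem:half} is too large for our purpose. We eliminate it by means of \eqref{eq:lambda} and Proposition~\ref{prop:blocks}.

\begin{lem}\label{lem:full}
  With $p$, $\sigma$, $h$, and $i$ as in Lemma~\ref{lem:half}, we have
  \[
    \ord_p(C+h)\le\ord_p(A+i)+\ord_pY+5\sigma.
  \]
\end{lem}

\begin{proof}
  Let $\nu=\ord_p(C+h)$ and $\nu'=\ord_p(A+i)$. We may assume that $\nu>\nu'$ and $\nu>5\sigma$. Lemma~\ref{lem:half} then gives $\nu'>\sigma$. In particular $p^{\nu'}$ does not divide $s!$, so $p^{\nu'}>s$.

  Put $I=s-i$ and $I'=n-1-h+i$. Both lie in $[0,s]$, and their sum $J=t-1-h$ satisfies $s\le J<t$. We have
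  \[
    k-I=A+i,\qquad v-J=C+h,\qquad (k-I)+(\ell-I')=v-J.
  \]
  Thus $p^{\nu'}$ divides both $k-I$ and $\ell-I'$. Since $p^{\nu'}>s$, these are its only multiples in the intervals $[k-I,k]$ and $[\ell-I',\ell]$, respectively. Lemma~\ref{lem:consecutive} shows that
  \[
    \ord_p\ff{k}{I+1}\le\nu'+\sigma,\qquad \ord_p\ff{\ell}{I'}\le\sigma.
  \]
  The number $\lambda_{I+1,I'}=b\,\ff{k}{I+1}\,\ff{\ell}{I'}/\ff{v}{J+1}$ is a positive integer. Moreover $\ff{v}{J+1}$ is divisible by $\ff{v}{n}\,(v-J)$, because $J\ge n$. Therefore
  \[
    \ord_p\ff{v}{n}+\nu\le\ord_pb+\nu'+2\sigma.
  \]
  By Proposition~\ref{prop:blocks}, $\ord_pb\le\ord_p\ff{v}{n}+\ord_pY$. We conclude that $\nu\le\nu'+\ord_pY+2\sigma$.
\end{proof}

\begin{defn}\label{def:aux}
  Let $a=A+r+1$, and let $\mu_j=(a)_j/(C)_j$ for $0\le j\le n$. We write $D$ for the least common denominator of $\mu_0,\dots,\mu_n$. The \emph{auxiliary polynomial} of $\BB$ is
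  \[
    P(z)=\sum_{j=0}^n(-1)^j\binom nj\mu_j\,z^{n-j}.
  \]
\end{defn}

Since $C-a=\ell-s>0$, this is a polynomial of the kind considered in Proposition~\ref{prop:small}.

\begin{prop}\label{prop:denominator}
  We have
  \[
    D\le v^{3r+1}S\,\min\bigl\{(s!)^6,\;v^{\pi(s)}\bigr\}.
  \]
\end{prop}

\begin{proof}
  Fix a prime $p$ and $1\le j\le n$, and choose $h\in\{0,\dots,j-1\}$ with $\ord_p(C+h)$ largest. Lemmas~\ref{lem:consecutive} and~\ref{lem:full} give an $i$ with $0\le i\le j+r$ and
  \[
    \ord_p(C)_j\le\ord_p(A+i)+\ord_pY+6\ord_p(s!).
  \]
  Now $A+i$ divides $(A)_{j+r+1}=(A)_{r+1}(a)_j$. It follows that
  \begin{equation}\label{eq:D}
    D\ \text{ divides }\ Y\,(A)_{r+1}\,(s!)^6.
  \end{equation}
  As $(A)_{r+1}\le v^{r+1}$ and $|Y|\le v^{2r}S$, this proves the first bound.

  For the second, \eqref{eq:D} shows that the part of $D$ composed of primes $p>s$ is at most $v^{3r+1}S$. For the other primes write
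  \[
    \mu_j=\binom{a+j-1}{j}\Big/\binom{C+j-1}{j}.
  \]
  A prime power dividing a binomial coefficient $\binom Nj$ is at most $N$, and here $C+j-1\le v$. So each of the $\pi(s)$ primes $p\le s$ contributes a factor of at most $v$ to $D$.
\end{proof}

\subsection{The main inequality}

The resultant of the auxiliary polynomial and its derivative now gives an inequality involving only $v$, $s$, and $t$.

\begin{thm}[Main inequality]\label{thm:main}
  Let a nontrivial $t$-design on $v$ points have $s$ intersection numbers, where $s+2\le t\le2s$. Put $n=t-s$, $r=2s-t$, and $S=\sum_{u\le r}\binom su$. Then
  \begin{equation}\label{eq:main}
    \left(\frac{\theta v}{n}\right)^{n/4}\le v^{3r+1}S\,\min\bigl\{(s!)^6,\;v^{\pi(s)}\bigr\}
  \end{equation}
  holds with $\theta=1/4$. If $n\ge100$ and $v\ge100t$, then it holds with $\theta=3$.
\end{thm}

\begin{proof}
  After complementing the blocks if necessary, we have $k\le\ell$. The polynomial $DP$ has integer coefficients, and $\disc(P)\ne0$ by Proposition~\ref{prop:small}. Hence $D^{2n-2}|\disc(P)|\ge1$. We take the $\binom n2$th root and apply the upper bound of Proposition~\ref{prop:small}. Since $2n\le t$, we have $C+2n\le v+1$, and so
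  \[
    D^{4/n}\ge\frac{4C^2}{(v+1)\,n^{1+2/(n-1)}}.
  \]
  In all cases $C\ge v/2+1$ and $n^{2/(n-1)}\le4$, so the right-hand side is at least $v/(4n)$. If $n\ge100$ and $v\ge100t$, then $4C^2/(v+1)>3.9v$ and $n^{2/(n-1)}<1.1$, so it is at least $3v/n$. Proposition~\ref{prop:denominator} now gives \eqref{eq:main}.
\end{proof}

\begin{exam}[Witt design]
  In Example~\ref{ex:witt}, the integers of Corollary~\ref{cor:gap} are $20$ and $21$. The auxiliary polynomial is $P(z)=z^2-\frac7{10}z+\frac2{15}$, with $D=60$ and $\disc(P)=-13/300$. There is no conflict, as $n/4<3r+1$.
\end{exam}

\section{Applications to designs of high strength}
\label{sec:applications}

We combine Theorem~\ref{thm:main}, which bounds $v$ from above, with Corollary~\ref{cor:gap}, which bounds it from below. Both statements are unchanged by complementation, so the assumption $k\le\ell$ is no longer needed.

\subsection{Designs with $t\ge2s-2$}

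\begin{thm}\label{thm:bounded}
  If a nontrivial $t$-design has $s$ intersection numbers and $t\ge2s-2$, then $s<1000$.
\end{thm}

\begin{proof}
  Suppose that $s\ge1000$. Lowering $t$, we may take $t=2s-2$, so that $r=2$ and $n=s-2\ge998$. By Corollary~\ref{cor:gap}, there is no prime in $(x-n,x]$, where $x=v-s$. Theorem~\ref{thm:primes}(2) and Bertrand's postulate imply that $x>2\cdot10^{10}$. Theorem~\ref{thm:primes}(3) then gives $v>x>28\,314\,000\,n$. In particular $v\ge100t$, and
  \[
    w:=\log(v/n)>17.15.
  \]

  We apply \eqref{eq:main} with $\theta=3$, using $S\le s^2\le v^2$. With $L=\log s$ and $\eta=4(\pi(s)+9)/n$, it gives
  \begin{equation}\label{eq:eta}
    w+\log3\le\eta\log v\le\eta\,(w+L).
  \end{equation}
  By Theorem~\ref{thm:primes}(1) and $4s/n<4.01$,
  \[
    \eta\le\eta_0:=4.01\left(\frac1L+\frac{3}{2L^2}+\frac9s\right).
  \]
  Both $\eta_0$ and $\eta_0\,(17.15+L)$ are decreasing functions of $s$. At $s=1000$ they are less than $0.743$ and $17.9$, respectively. Therefore
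  \[
    \eta\,(w+L)\le\eta_0\,(w-17.15)+\eta_0\,(17.15+L)<(w-17.15)+17.9=w+0.75.
  \]
  This contradicts \eqref{eq:eta}, since $\log3>1$.
\end{proof}

For smaller $s$ we use the other term of the minimum in \eqref{eq:main}.

\begin{thm}\label{thm:finite}
  If a nontrivial $t$-design on $v$ points has $s$ intersection numbers and $13t>25s+4$, then
  \[
    v\le(64s)^s(s!)^{24}.
  \]
\end{thm}

\begin{proof}
  We have $t\le2s$ by \eqref{eq:RW}, and the hypothesis says that $n-12r-4\ge1$. Raise \eqref{eq:main}, with $\theta=1/4$, to the fourth power. Since $S\le2^s$ and $n\le s$,
  \[
    v\le v^{n-12r-4}\le(4n)^n\,16^s\,(s!)^{24}\le(64s)^s(s!)^{24}. \qedhere
  \]
\end{proof}

For $t=2s$ the hypothesis is $s\ge5$, which is exactly the range of Bannai's finiteness theorem \cite{Bannai}. For $t=2s-1$ it is $s\ge18$, and for $t=2s-2$ it is $s\ge31$. Together with Theorem~\ref{thm:bounded}, this proves the following.

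\begin{cor}\label{cor:finite}
  Up to isomorphism, there are only finitely many nontrivial designs with $t\ge2s-1$ and $s\ge18$, and only finitely many with $t\ge2s-2$ and $s\ge31$.
\end{cor}

\subsection{Designs of arbitrary strength}

The exponent $3r+1$ in \eqref{eq:main} is linear in $r$. This allows $2s-t$ to grow in proportion to $s$.

\begin{thm}\label{thm:linear}
  There is an absolute constant $s_0$ such that every nontrivial $t$-design with $s\ge s_0$ intersection numbers satisfies
  \[
    t<\frac{53}{27}\,s.
  \]
\end{thm}

\begin{proof}
  Suppose that $t\ge53s/27$, so that $n\ge26s/27$ and $0\le r\le s/27$. Since $v-s>s$, Corollary~\ref{cor:gap} and Theorem~\ref{thm:primes}(4) give $n\le v^{0.525}$ when $s$ is large. Taking logarithms in \eqref{eq:main}, with $\theta=1/4$ and $S\le2^s$, we obtain
  \[
    \frac n4\,(0.475\log v-\log4)\le\bigl(3r+1+\pi(s)\bigr)\log v+s\log2.
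  \]
  Divide by $s\log v$. As $v>s$ and $\pi(s)=o(s)$, it follows that
  \[
    \frac{0.475\cdot26}{108}\le\frac{12}{108}+o(1)\qquad(s\to\infty),
  \]
  uniformly over all such designs. But $0.475\cdot26=12.35$, so $s$ is bounded.
\end{proof}

If $s\ge8$, then $t\ge53s/27$ implies $13t>25s+4$. Theorems~\ref{thm:finite} and~\ref{thm:linear} therefore combine into one statement.

\begin{cor}
  Up to isomorphism, all but finitely many nontrivial designs with $s\ge8$ satisfy $t<53s/27$.
\end{cor}

\section{Final remarks}
\label{sec:final-remarks}

We have shown that the designs with $t\ge2s-2$ have a bounded number of intersection numbers, and that \eqref{eq:RW} can be improved by a constant factor. The bounds $1000$ and $53/27$ are unlikely to be near the truth. We know of no nontrivial design with $s\ge4$ and $t\ge2s-2$.

Corollary~\ref{cor:finite} reduces the case $t=2s-1$, $s\ge18$ of the problem of Ionin and Shrikhande to a finite question, although the bound in Theorem~\ref{thm:finite} is too large for a direct search. For $3\le s\le17$ the exponent $n/4$ in \eqref{eq:main} does not exceed $3r+1$, and a different auxiliary integer is needed. Some lower bound on $s$ is necessary for finiteness, since the Hadamard $3$-designs form an infinite family with $s=2$.

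For small $s$ it may be better to keep the polynomial $F$, which is itself linked to a Jacobi sequence by Remark~\ref{rem:linked}. We have also used only that the annihilator has integer coefficients and that its zeros lie in $[0,k)$. The zeros are in fact integers. It would be interesting to know whether the discriminants for the difference operator in \cite{IJKS} can turn this into a further obstruction.

\end{document}
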